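\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defA}{Definition A}
\newtheorem*{defB}{Definition B}

\begin{document}

\title[Pinching of MOTS and black hole mergers]{Pinching of marginally outer trapped surfaces and the cusp conjecture for black hole mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
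Suppose that two nondegenerate marginally outer trapped surfaces (MOTS) make a generic first contact at time $t=0$. We prove that at each nearby time $t\neq0$ exactly one MOTS close to their union joins them by a single neck, and that there is none at $t=0$. This MOTS is embedded before the contact and self-intersects after it. Its neck radius is asymptotic to $v|t|/(2\log(1/|t|))$, where $v$ is the closing speed. No symmetry is assumed. This proves, near the touching configuration, the cusp conjecture of Pook-Kolb, Birnholtz, Krishnan and Schnetter. We also explain the anomalous area increase which they observed.
\end{abstract}

\maketitle

\section{Preliminary and Main Results}\label{main}

In this paper we determine how two marginally outer trapped surfaces merge into one at the moment when they touch. We prove that the merged surface exists and is unique, and we find the exact rate at which its curvature blows up.

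In simulations of a black hole collision, a common horizon appears around the two individual horizons and splits into an outer and an inner branch. The outer branch becomes the final horizon. The inner branch moves towards the individual horizons, which eventually touch and pass through each other. D. Pook-Kolb, O. Birnholtz, B. Krishnan and E. Schnetter \cite{PBKS1} conjectured that the inner branch forms a cusp exactly at the touching time, that it then coincides with the union of the individual horizons, and that it self-intersects immediately afterwards. This is the singular step in the passage from two horizons to one.

Let $(g_t,k_t)$, $|t|<1$, be a smooth family of initial data sets on a $3$-manifold $M$. Thus $g_t$ is a Riemannian metric and $k_t$ is a symmetric $2$-tensor. By a surface we mean a smooth immersion with a chosen unit normal $\nu$, up to reparametrization. It need not be connected. We write $A=\nabla\nu$ and $H=\tr A$. A surface $S$ is a \emph{marginally outer trapped surface} (MOTS) at time $t$ if
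\[
\theta^+=H+\tr_S k_t=0 .
\]
If a MOTS moves with velocity $Z$ while time changes with speed $\dot t$, the variation of $\theta^+$ is
\begin{equation}\label{var}
L_S\langle Z,\nu\rangle+\dot t\,\partial_t\theta^+ .
\end{equation}
Here $\partial_t\theta^+$ is computed for a fixed immersion, and
\begin{equation}\label{stab}
L_S\phi=-\Delta\phi+2k(\nu,\nabla\phi)+\big(\tr_S\nabla_\nu k-|A|^2-\mathrm{Ric}(\nu,\nu)\big)\phi
\end{equation}
is the stability operator. A closed MOTS is \emph{nondegenerate} if $L_S$ is invertible. On a closed connected MOTS, the eigenvalue $\lambda(S)$ of least real part is real and has a positive eigenfunction \cite[Lemma 4.1]{AMS}. If $\lambda(S)>0$, the MOTS is called \emph{strictly stable}, and it is then nondegenerate.

Throughout, $\Sigma_0$ is a closed MOTS at time $0$, given by an immersion $\iota_0:\Sigma\to M$. We fix two distinct points $p^+,p^-\in\Sigma$ with the same image $p$. In a merger, $\Sigma$ is the disjoint union of the two horizons. Let $D_\delta\subset\Sigma$ be the union of the geodesic discs of small radius $\delta$ about $p^\pm$.

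\begin{defA}
A closed surface is a $\delta$-connected sum of $\Sigma_0$ if it is the union, along their common boundary, of
\begin{enumerate}
\item an annulus which is mapped into the ball $B_{2\delta}(p)$;
\item the $g_0$-normal graph over $\Sigma\setminus D_\delta$ of a function with $C^2$ norm at most $\delta$, with normal on the same side as that of $\Sigma_0$.
\end{enumerate}
\end{defA}

Nothing is assumed about the shape, area or curvature of the annulus.

If $\Sigma_0$ is nondegenerate, the implicit function theorem continues it to a smooth family of MOTS $\Sigma_t$. By \eqref{var}, the normal speed $\psi$ of this family at $t=0$ solves
\begin{equation}\label{speed}
L_{\Sigma_0}\psi+\partial_t\theta^+=0 .
\end{equation}

\begin{defB}
A nondegenerate MOTS $\Sigma_0$ has a generic contact at $p^\pm$ if $\nu(p^+)=-\nu(p^-)$, the bilinear form $h=A(p^+)+A(p^-)$ on the common tangent plane is nondegenerate, and the closing speed $v=\psi(p^+)+\psi(p^-)$ is positive.
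\end{defB}

We prove the following results. The first says that a neck can pinch only at a tangential contact.

\begin{theorem}\label{thm1}
Let $\Sigma_0$ be any closed MOTS as above. Suppose that $S_j$ is a MOTS at time $t_j$ and a $\delta_j$-connected sum of $\Sigma_0$, with $t_j\to0$ and $\delta_j\to0$. Then $\nu(p^+)=-\nu(p^-)$.
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $\Sigma_0$ is nondegenerate and has a generic contact at $p^\pm$. Then there are $\delta_0>0$ and a smooth family of closed MOTS $S_t$ at times $0<|t|\le\delta_0$ with the following properties.
\begin{enumerate}
\item For each $\delta\in(0,\delta_0]$, the surface $S_t$ is a $\delta$-connected sum of $\Sigma_0$ when $|t|$ is small enough.
\item Let $S$ be a MOTS at a time $|t|\le\delta_0$ which is a $\delta$-connected sum of $\Sigma_0$ for some $\delta\le\delta_0$. Then $t\ne0$ and $S=S_t$.
\item As $t\to0$, the neck of $S_t$, dilated by $1/\eps(t)$, converges to the catenoid of waist radius one, where
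\begin{equation}\label{rate}
\eps(t)=(1+o(1))\frac{v|t|}{2\log(1/|t|)} .
\end{equation}
Moreover $\max_{S_t}|A|=(\sqrt2+o(1))/\eps(t)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
In the situation of Theorem \ref{thm2}, the following hold.
\begin{enumerate}
\item Suppose that $h$ is positive definite and that $\iota_0$ identifies no two points other than $p^\pm$. Then $S_t$ is embedded for small $t<0$. For small $t>0$ it intersects itself transversally along exactly one closed curve. After dilation by $t^{-1/2}$ about $p$, this curve converges to the ellipse $h(x,x)=v$ in the common tangent plane.
\item The area $|S_t|$ extends to a $C^1$ function across $t=0$. Its value and derivative there equal those of $|\Sigma_t|$.
\item The Gauss curvature measure of $S_t$ converges weakly to that of $\Sigma_0$ plus a point mass $-4\pi$ at $p$. If $S_t$ is connected, then $\eps(t)^2\lambda(S_t)\to\lambda_*$, where $\lambda_*<0$ is the bottom of the spectrum of $-\Delta-|A|^2$ on the catenoid of waist radius one.
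\end{enumerate}
\end{theorem}

For black holes, most of Definition B holds automatically.

\begin{corollary}\label{cor}
Let $(g_t,k_t)$ be induced by a spacelike foliation of a spacetime satisfying the null energy condition. Let $\Sigma^+_t,\Sigma^-_t$ be smooth families of embedded strictly stable MOTS which, for $t<0$, bound disjoint regions and have outward normals. Suppose that $\Sigma_0^+\cap\Sigma_0^-=\{p\}$ and $\det h\ne0$. Then all conclusions of Theorems \ref{thm2} and \ref{thm3} hold for $\Sigma_t=\Sigma_t^+\sqcup\Sigma_t^-$.
\end{corollary}

\begin{remark}
These results are local in time. They show that an inner common horizon which comes within a fixed neighborhood of the touching configuration must be $S_t$, and so continues exactly as conjectured in \cite{PBKS1}. We do not prove that the branch born with the outer common horizon always reaches this neighborhood. That is a global question about the evolution before the contact.
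\end{remark}

\begin{remark}
Let $\theta^-=\tr_\Sigma k-H$ be the inner expansion. Then $\tr h=-\theta^-(p)$. In a head-on collision $h$ is a multiple of the metric, so the condition $\det h\neq0$ says only that $\theta^-(p)\ne0$.
\end{remark}

Section \ref{review} reviews earlier work. In Section \ref{neck} we prove estimates on a catenoidal neck which are uniform in its size. We construct the surfaces in Section \ref{construction}, find the rate in Section \ref{ratesec}, and prove uniqueness in Section \ref{unique}. Section \ref{application} proves Theorem \ref{thm3} and Corollary \ref{cor}, and gives a vacuum example.

\section{Introduction and Review of Existing Results}\label{review}

L. Andersson, M. Mars and W. Simon \cite{AMS} proved that a strictly stable MOTS evolves smoothly. Using a surgery procedure of L. Andersson and J. Metzger \cite{AM}, these four authors showed that a common horizon must form before two horizons meet.

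\begin{theorem}\cite[Theorem 4.1]{AMMS}
Consider a smooth family of initial data, $t\in[0,T]$, on a compact $3$-manifold with $\theta^+<0$ on the inner boundary and $\theta^+>0$ on the outer boundary. Suppose that each slice contains a MOTS homologous to the outer boundary, with two components whose distance tends to zero as $t\to T$. Then at some time before $T$ both components lie in one connected component of the trapped region.
\end{theorem}

The common MOTS obtained in this way is outermost, and hence stable. Its birth is studied in \cite{AMMS,XP}, and other bifurcations from a smooth MOTS are studied in \cite{BCO}. Neither approach reaches the cusp. There the surface is unstable, its curvature is unbounded, and its topology changes in the limit.

The known results on the cusp are numerical and axisymmetric. P. M\"osta, L. Andersson, J. Metzger, B. Szil\'agyi and J. Winicour \cite{MAMSW} studied the interpenetration of the individual horizons. The cusp and the self-intersections were found in \cite{PBKS1,PBKS2}. They also occur for other MOTS inside a black hole \cite{PBH} and along families of analytic initial data \cite{EB}. For this reason we assume neither stability nor the Einstein equations in Theorem \ref{thm2}. Recently S. Kastha, S. Vretinaris, D. Pook-Kolb and B. Krishnan \cite{KVPK} examined the cusp in detail and found numerical evidence for the point mass in Theorem \ref{thm3}(3).

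It was also observed in \cite{PBKS1} that the area of the inner horizon, which at first decreases, increases just before the contact. This effect is studied further in \cite{PBJKS}. By Theorem \ref{thm3}(2), it must occur whenever the total area of the individual horizons has positive derivative at the contact.

The closest analytic result is the connected sum theorem of R. Mazzeo, F. Pacard and D. Pollack \cite{MPP}. They join two nondegenerate constant mean curvature surfaces with boundary in $\R^3$ by a small catenoid, moving the summands by rigid motions. They obtain both embedded and immersed necks, at distance $O(\eps|\log\eps|)$ from the summands. We use their method for the Jacobi operator of the catenoid: Lemma \ref{linear} is a variant of their weighted estimate, with the same barrier. See also \cite{Kleene} for estimates on constant mean curvature necks.

In our problem there are no rigid motions, and the neck size is not free but is determined by the time. To show that it is determined uniquely we need the asymptotics of a derivative with respect to the neck size. We must also show that every MOTS with a small neck arises from the construction.

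\section{Barrier Estimates on the Neck}\label{neck}

\subsection{Basic Settings}
Choose coordinates $y=(x,z)\in\R^2\times\R$ centered at $p$ in which $g_0(p)$ is the identity matrix $I$. Let $\xi=(t,q,\tau)\in\R\times\R^3\times\R^2$ be small. Let $E_\xi$ be the matrix whose columns are obtained from $(1,0,\tau_1)$, $(0,1,\tau_2)$, $(0,0,1)$ by the Gram--Schmidt process for $g_t(q)$.

Cutting off $q+E_\xi y-y$ with a fixed bump function, we get diffeomorphisms $\Psi_\xi$ of $M$. They are smooth in $\xi$, with $\Psi_0=\mathrm{id}$ and $\Psi_\xi(y)=q+E_\xi y$ on a fixed ball about $0$. The data $(g^\xi,k^\xi)=\Psi_\xi^*(g_t,k_t)$ satisfy
\begin{equation}\label{normal}
g^\xi(0)=I\quad\text{for all }\xi .
\end{equation}

For small $a\ne0$ and $(s,\varphi)\in\R\times S^1$, put
\begin{gather*}
\eps=|a|,\quad \ell=\log\frac1\eps,\quad r=\eps\cosh s,\quad \kappa=\frac ar,\quad \vartheta=\tanh s,\\
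e=(\cos\varphi,\sin\varphi),\qquad X_a=(re,\,as),\qquad N_a=(\kappa e,\,-\vartheta).
\end{gather*}
Then $X_a$ is a catenoid of waist radius $\eps$, with unit normal $N_a$ and metric $r^2(ds^2+d\varphi^2)$. For either sign of $a$, we have $N_a\to\mp\partial_z$ as $s\to\pm\infty$. We only use the part where $r$ is less than a small fixed constant.

Let $Z_T=[-T,T]\times S^1$, with $T\geq2$. Denote by $|w|_m(s)$ the $C^{m,1/2}$ norm of $w$, for the product metric, on the part of $[s-1,s+1]\times S^1$ in its domain. Put
\[
\|w\|_{m,\mu}=\sup_s r^{-\mu}|w|_m .
\]
We write $w=O_m(b)$ if $|w|_m\le Cb$. Constants are independent of $a$, $T$ and $\xi$. We call $w$ \emph{centered} if it satisfies the six real conditions
\begin{equation}\label{center}
\int_{S^1}w(0,\varphi)e^{in\varphi}d\varphi=\int_{S^1}\partial_sw(0,\varphi)e^{in\varphi}d\varphi=0,\qquad n=0,\pm1 .
\end{equation}
Finally, let $J=\partial_s^2+\partial_\varphi^2+2\sech^2s$.

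\subsection{Expansion of $\theta^+$}

\begin{lemma}\label{expansion}
There is $\beta_0>0$ such that, if $\|w\|_{2,1}\le\beta_0$, then $Y=X_a+wN_a$ is an immersion. With normal on the side of $N_a$, its expansion in $(g^\xi,k^\xi)$ satisfies
\[
r^2\theta^+=-Jw+\cN(\xi,w),
\]
where, with $b=r^{-1}|w|_2$,
\begin{gather*}
|\cN|_0\le C(b|w|_2+r^2),\qquad |D_w\cN[u]|_0\le C(b+r)|u|_2,\\
|D^2_w\cN[u,\tilde u]|_0\le Cr^{-1}|u|_2|\tilde u|_2,\\
|D_\xi\cN|_0+|D^2_\xi\cN|_0\le Cr^2,\qquad |D_\xi D_w\cN[u]|_0\le Cr|u|_2 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\omega=(\kappa,\vartheta,\varphi)$, which lies in the torus $\kappa^2+\vartheta^2=1$. Let $W=r^{-1}(w,\partial w,\partial^2w)$. We have
\[
\partial_sr=r\vartheta,\quad \partial_s\kappa=-\kappa\vartheta,\quad \partial_s\vartheta=\kappa^2,\quad \partial_sX_a=r(\vartheta e,\kappa).
\]
Hence $r^{-1}\partial Y$ and $r^{-1}\partial^2Y$ are smooth functions of $(\omega,W)$, and $r^{-1}\partial Y$ is a Euclidean orthonormal pair at $W=0$. If $\gamma$ is the induced metric and $\Gamma$ denotes the Christoffel symbols of $g^\xi$, then
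\[
H=-\gamma^{ij}g^\xi\big(\partial_i\partial_jY+\Gamma(\partial_iY,\partial_jY),\nu\big).
\]
It follows that
\[
r^2\theta^+=r\cA(g^\xi(Y),\omega,W)+r^2\cB(\xi,Y,\omega,W)
\]
with smooth functions $\cA,\cB$ which do not depend on $a$. Here $r^{-1}\cA(G,\omega,W)$ is the mean curvature of $Y$ in the constant metric $G$.

The catenoid is minimal and has $|A|^2=2\kappa^2/r^2$. So $r\cA(I,\omega,W)=-Jw+rQ(\omega,W)$, where $Q$ vanishes to second order at $W=0$. Putting $\cA_1(G,\cdot)=\cA(G,\cdot)-\cA(I,\cdot)$, we get
\begin{equation}\label{structure}
\cN=rQ(\omega,W)+r\cA_1(g^\xi(Y),\omega,W)+r^2\cB(\xi,Y,\omega,W).
\end{equation}
Since $|as|\le r$, we have $Y=O_0(r)$. By \eqref{normal}, $g^\xi(Y)-I$ and its $\xi$-derivatives are $O_0(r)$. All the estimates now follow from \eqref{structure} and the chain rule.
\end{proof}

Fix an even cutoff function $\chi(s)$ which is $0$ for $|s|\le1$ and $1$ for $|s|\ge2$. We identify the cylinders for different values of $a$ of the same sign by the flow of
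\[
\cD=\partial_a-a^{-1}\chi(s)\coth s\,\partial_s .
\]
This flow preserves $s$ where $|s|\le1$, and preserves $x=re$ where $|s|\ge2$.

\begin{lemma}\label{aderiv}
In Lemma \ref{expansion}, suppose also that $w=O_2(r^2)$. If $\xi$ is fixed and $w$ is transported by the flow of $\cD$, then
\[
\cD(r^2\theta^+)=O_0(r+\ell r^2).
\]
\end{lemma}

\begin{proof}
Direct computation gives
\[
\cD r=O_0(1),\quad \cD\kappa=\frac\chi r,\quad \cD\vartheta=-\frac{\chi\kappa\coth s}{r},\quad \cD(as)=s-\chi\coth s .
\]
The commutator $[\cD,\partial_s]=a^{-1}(\chi\coth s)'\partial_s$ has coefficient $O_m(r^{-1})$ for every $m$. Since $\cD w=0$ and $W=O_0(r)$, we obtain
\[
\cD\omega=O_0(r^{-1}),\qquad \cD W=O_0(1),\qquad \cD Y=O_0(1+|s|).
\]
As $|s|\le C\ell$, the terms $Jw$, $rQ$ and $r^2\cB$ satisfy the required bound.

It remains to treat $r\cA_1$. When $\kappa=0$ and $W=0$, all first and second derivatives of $Y$ are horizontal, so $\cA=0$ for every $G$. Thus $\partial_G\cA_1=O_0(|\kappa|+r)$. Also $\cA_1$ and its derivatives in $\omega$ and $W$ are $O_0(r)$. Therefore
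\[
\cD(r\cA_1)=O_0\big(r+(\eps+r^2)(1+|s|)\big).
\]
This is enough, because $\eps(1+|s|)\le Cr$.
\end{proof}

\subsection{Linear Estimate}
Let $P$ be the projection onto the Fourier modes $|n|\ge2$ in $\varphi$. For functions on $Z_T$ put
\begin{align*}
[w]_T&=\|Pw(T,\cdot)\|_{C^{2,1/2}}+\|Pw(-T,\cdot)\|_{C^{2,1/2}},\\
I_\mu(f)&=\sup_{0\le s\le T}r(s)^{1-\mu}\int_{-s}^{s}r^{-1}|f|_0\,ds' .
\end{align*}
Note that $I_{3/2}(f)\le C\|f\|_{0,3/2}$.

\begin{lemma}\label{linear}
Let $\mu\in\{1,3/2\}$. If $w$ is centered and $Jw=f$ on $Z_T$, then
\[
\|w\|_{2,\mu}\le C\big(\|f\|_{0,\mu}+I_\mu(f)+r(T)^{-\mu}[w]_T\big).
\]
For each $f\in C^{0,1/2}(Z_T)$ there is a centered solution with $[w]_T=0$.
\end{lemma}

\begin{proof}
Let $m(s)=\|Pw(s,\cdot)\|_{L^2}$. Where $m>0$ we have
\[
m''\ge(4-2\sech^2s)m-C|f|_0 .
\]
The function $r^\mu$ is a super barrier, since
\[
(4-2\sech^2s)r^\mu-(r^\mu)''=\big(4-\mu^2-(2+\mu-\mu^2)\sech^2s\big)r^\mu\ge(2-\mu)r^\mu .
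\]
The maximum principle gives $m\le C(\|f\|_{0,\mu}+r(T)^{-\mu}[w]_T)r^\mu$.

For $|n|\le1$, the Fourier coefficient $w_n$ solves $w_n''=(n^2-2\sech^2s)w_n+f_n$ with zero Cauchy data at $s=0$. The function $y=|w_n|+|w_n'|$ satisfies $|y'|\le(1+2\sech^2s)y+|f_n|$. By Gronwall's inequality,
\[
y(s)\le Cr(s)\int_{-|s|}^{|s|}r^{-1}|f|_0\,ds'\le CI_\mu(f)r(s)^\mu .
\]
These bounds control the local $L^2$ norms and the boundary values of $w$. Local Schauder estimates \cite[Chapter 6]{GT} then give the inequality.

For existence, solve the initial value problems above for $|n|\le1$. On the remaining modes $-J$ is coercive, so the Dirichlet problem is solvable.
\end{proof}

\begin{corollary}\label{apriori}
There is $\beta\in(0,\beta_0)$ with the following property. Suppose that $X_a+wN_a$ is a MOTS for $(g^\xi,k^\xi)$ on $Z_T$, that $w$ is centered, and that $\|w\|_{2,1}\le\beta$. Then, with $R=r(T)$,
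\[
\|w\|_{2,3/2}\le C\big(R^{1/2}+R^{-3/2}[w]_T\big).
\]
\end{corollary}

\begin{proof}
Lemma \ref{expansion} gives $\|Jw\|_{0,3/2}\le C(\beta\|w\|_{2,3/2}+R^{1/2})$. Apply Lemma \ref{linear} and take $\beta$ small enough to absorb the first term.
\end{proof}

\section{Construction of the Connected Sums}\label{construction}

In this section and the next we assume the hypotheses of Theorem \ref{thm2}.

\subsection{Approximate Solutions}
Choose the coordinates so that $\nu(p^\pm)=\mp\partial_z$. Near $p^\pm$, the surface $\Sigma_t$ is a graph $z=U^\pm(t,x)$ with $U^\pm(0,x)=O(|x|^2)$. At $(t,x)=(0,0)$,
\begin{equation}\label{gap}
\partial_t(U^+-U^-)=-v,\qquad \partial_x^2(U^+-U^-)=h .
\end{equation}
In the second formula the Christoffel terms cancel because the normals are opposite.

Fix a small $\rho>0$. Choose a vector field $V$ along $\iota_0$ with $\langle V,\nu\rangle>0$, equal to $\mp\partial_z$ on the disc $|x|\le4\rho$ about $p^\pm$. Put $F_0(u)=\exp(uV)$, using an auxiliary metric which is Euclidean in our chart.

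Form a closed surface $\Sigma^a$ by replacing the two discs with the cylinder $\{r\le4\rho\}$. The half $\pm s>0$ is identified, by $x=re$, with part of the disc about $p^\pm$. Let $\eta(r)$ be a cutoff function equal to $1$ for $r\le2\rho$ and $0$ for $r\ge3\rho$. For a small function $u$ on $\Sigma^a$, define on the cylinder
\begin{gather*}
w_a=\mp\chi(s)U^\pm(0,x)\quad\text{for }\pm s\ge0,\\
F_a(u)=(x,\eta as)+(w_a+u)\big(\eta N_a+(1-\eta)V\big).
\end{gather*}
This equals $X_a+(w_a+u)N_a$ for $r\le2\rho$. It equals $F_0(u)$ for $r\ge3\rho$, and we extend it by $F_0(u)$ to all of $\Sigma^a$. We have $w_a=O_m(r^2)$ for every $m$. We take $\rho$ so small that $\|w_a\|_{2,1}\le\beta_0/2$.

Extend $r$ to a smooth function which is at least $4\rho$ outside the cylinder and is independent of $a$ there. Extend the weighted norms by using fixed H\"older norms on that part. Define
\[
\Theta_a(\xi,u)=r^2\theta^+[F_a(u)],\quad\text{computed in }(g^\xi,k^\xi).
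\]
A zero of $\Theta_a$ gives the MOTS $\Psi_\xi\circ F_a(u)$ at time $t$. We always take $u$ to be centered. We use the norm $\|(\xi,u)\|=|\xi|+\|u\|_{2,3/2}$ on the domain and $\|\cdot\|_{0,3/2}$ on the target.

\begin{lemma}\label{error}
On a fixed small ball about $(0,0)$, the second derivative of $\Theta_a$ is bounded uniformly in $a$. If in addition $u=O_2(r^2)$, then the derivative in $a$, taken with the identification given by $\cD$, satisfies
\begin{equation}\label{source}
\partial_a\Theta_a(\xi,u)=O_0(r+\ell r^2).
\end{equation}
Finally, $\|\Theta_a(0,0)\|_{0,3/2}\le C\eps^{1/2}$.
\end{lemma}

\begin{proof}
On $\rho\le r\le4\rho$, the functions $as$ and $N_a-V$ are $O(\eps\ell)$ in every $C^m$ norm, and their $\cD$-derivatives are $O(\ell)$. All three claims follow on $\{r\ge\rho\}$.

On $\{r\le2\rho\}$ the first claim follows from Lemma \ref{expansion}. The second follows from Lemma \ref{aderiv}, because $\cD w_a$ is $O_2(\eps)$ and is supported in $|s|\le2$.

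For the last claim, on $|s|\le4$ we have $\Theta_a(0,0)=O_0(\eps^2)$. On $|s|\ge2$, fix $x$ and integrate \eqref{source} in the parameter from $0$ to $a$. The limit at $0$ is $r^2\theta^+[\Sigma_0]=0$. This gives $\Theta_a(0,0)=O_0(\eps r+\eps\ell r^2)$, which is $O_0(\eps^{1/2}r^{3/2})$ since $\eps\le r$.
\end{proof}

\subsection{Invertibility of the Linearization}

\begin{lemma}\label{limit}
Let $Z$ be a bounded $C^2$ vector field along $\iota_0$ on $\Sigma\setminus\{p^\pm\}$. If the variation \eqref{var} vanishes there for $(Z,\dot t)$, then $\langle Z,\nu\rangle=\dot t\,\psi$.
\end{lemma}

\begin{proof}
By \eqref{speed}, the function $\langle Z,\nu\rangle-\dot t\psi$ is a bounded solution of $L_{\Sigma_0}\phi=0$ away from two points. Such isolated singularities are removable, and $L_{\Sigma_0}$ is injective.
\end{proof}

\begin{proposition}\label{invert}
For small $a\ne0$, the operator $D\Theta_a(0,0)$ is invertible, and its inverse is bounded uniformly in $a$.
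\end{proposition}

\begin{proof}
A scalar elliptic operator of second order on a closed surface has index zero. We have imposed six conditions on $u$ and added six parameters, so $D\Theta_a(0,0)$ also has index zero. It suffices to exclude sequences with
\[
a_j\to0,\qquad \|(\dot\xi_j,u_j)\|=1,\qquad \|D\Theta_{a_j}(0,0)(\dot\xi_j,u_j)\|_{0,3/2}\to0 .
\]

After passing to a subsequence, $\dot\xi_j\to\dot\xi=(\dot t,\dot q,\dot\tau)$ and $u_j\to u$ in $C^2_{loc}(\Sigma\setminus\{p^\pm\})$, with $|u|\le r^{3/2}$. Let $\dot\Psi$ be the derivative of $\Psi_\xi$ at $\xi=0$ in the direction $\dot\xi$. Lemma \ref{limit} applies to $Z=\dot\Psi+uV$. Near $p^\pm$ it says that $Z-\dot t\,\partial_tU^\pm\partial_z$ is tangent to the graph of $U^\pm(0,\cdot)$.

Write $\dot q=(\dot q_x,\dot q_z)$. We have $\dot\Psi=\dot q+\dot Ey$, and the vertical component of $\dot E(x,0)$ is $\dot\tau\cdot x$. Thus
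\[
\dot t\,\partial_tU^\pm(0,x)=\dot q_z+\dot\tau\cdot x-\partial_x^2U^\pm(0,0)(\dot q_x,x)+O(|x|^{3/2}).
\]
Subtract the two equations at $x=0$. By \eqref{gap} we get $v\dot t=0$, so $\dot t=0$ and $\dot q_z=0$. The linear terms then give $h(\dot q_x,\cdot)=0$, so $\dot q_x=0$ and $\dot\tau=0$. Now $\langle uV,\nu\rangle=0$, and hence $u=0$.

Schauder estimates show that $u_j\to0$ in $C^{2,1/2}_{loc}(\Sigma\setminus\{p^\pm\})$. On $\{r\le R\}$, with $R$ fixed, Lemmas \ref{expansion} and \ref{linear} give
\[
\|u_j\|_{2,3/2}\le CR\|u_j\|_{2,3/2}+o(1).
\]
Choosing $CR<1/2$, we get $\|(\dot\xi_j,u_j)\|\to0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{exist}
There is $c>0$ such that, for small $a\ne0$, the map $\Theta_a$ has exactly one zero $(\xi(a),u(a))$ of norm at most $c$. This zero is smooth in $a$, and
\begin{equation}\label{size}
\|(\xi(a),u(a))\|\le C\eps^{1/2},\qquad u(a)=O_2(r^2).
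\end{equation}
The derivative $\cL_a$ of $\Theta_a$ at this zero has a uniformly bounded inverse.
\end{proposition}

\begin{proof}
By Lemma \ref{error} and Proposition \ref{invert}, the map $\mathrm{id}-D\Theta_a(0,0)^{-1}\Theta_a$ has Lipschitz constant at most $1/2$ on a ball of fixed radius $c$. It moves the origin by $O(\eps^{1/2})$. The contraction principle gives the unique zero and the first estimate. The Lipschitz bound also gives the bound for $\cL_a^{-1}$. The second estimate holds because $\eps^{1/2}r^{3/2}\le r^2$. Smoothness follows from the implicit function theorem and elliptic regularity.
\end{proof}

We have obtained a MOTS $G_a=\Psi_{\xi(a)}\circ F_a(u(a))$ at a time $t(a)$, the first component of $\xi(a)$. As $a\to0$, it converges to $\iota_0$ uniformly, and in $C^2$ away from $p^\pm$. Its neck, dilated by $1/\eps$, converges to the unit catenoid. In the notation of Lemma \ref{expansion}, both $W$ and $g^\xi(Y)-I$ are $O(r)$. Hence on the neck the principal curvatures and the area element are
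\begin{equation}\label{curv}
\pm\frac{\eps}{r^2}+O(1)\qquad\text{and}\qquad(1+O(r))\,r^2\,ds\,d\varphi .
\end{equation}

\section{Pinching Rate}\label{ratesec}

We must show that $a\mapsto t(a)$ is invertible. We first bound the order of $t'(a)$ and then find its coefficient. Write $\xi'=d\xi/da$ and $u'=\cD u$.

\subsection{Order Control}

\begin{proposition}\label{order}
We have $|\xi'|+\|u'\|_{2,1}\le C\ell$.
\end{proposition}

\begin{proof}
The function $u'$ is centered. Differentiating the equation and using \eqref{source} and \eqref{size}, we get
\[
\cL_a(\xi',u')=-f,\qquad f=O_0(r+\ell r^2).
\]
Near the waist, $f$ is too large for the weight $3/2$, so we remove it there first. On $\{r\le2\rho\}$ we have $\|f\|_{0,1}\le C\ell$ and
\[
I_1(f)\le C\int(1+\ell r)\,ds\le C\ell .
\]
Lemma \ref{linear} gives a centered $u_1$ on this cylinder with $Ju_1=f$ and $u_1=O_2(\ell r)$. Multiply $u_1$ by a fixed cutoff function which is $1$ for $r\le\rho$ and vanishes near $r=2\rho$, and extend it by zero.

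By Lemma \ref{expansion} with $b=O(r)$, we have $\cL_a(0,u_1)=-f+O_0(\ell r^2)$ on $\{r\le\rho\}$. The same holds elsewhere, since there all terms are $O_0(\ell)$. Thus $\cL_a(\xi',u'-u_1)=O_0(\ell r^2)$. Proposition \ref{exist} gives $\|(\xi',u'-u_1)\|\le C\ell$, and the claim follows.
\end{proof}

\subsection{Coefficient Refinement}

\begin{proposition}\label{coefficient}
As $a\to0$ from either side,
\[
t'(a)=-\Big(\frac2v+o(1)\Big)\log\frac1{|a|}.
\]
The velocity $\cD G_a/t'(a)$ is uniformly bounded. Its normal component converges to $\psi$, locally uniformly on $\Sigma\setminus\{p^\pm\}$.
\end{proposition}

\begin{proof}
By Proposition \ref{order} and the formula for $F_a$, the field $\ell^{-1}\cD G_a$ is uniformly bounded. Every sequence $a\to0$ has a subsequence along which $\xi'/\ell\to(\dot t,\dot q,\dot\tau)$ and $u'/\ell\to\dot u$ in $C^2_{loc}(\Sigma\setminus\{p^\pm\})$, with $|\dot u|\le Cr$.

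For fixed $x\neq0$ on the half $\pm s>0$, we have
\[
\ell^{-1}\cD(as)=\ell^{-1}(s-\coth s)\to\pm1 .
\]
Hence $\ell^{-1}\cD G_a$ converges in $C^2_{loc}$ to
\[
Z=\dot\Psi+\dot uV\pm\eta\,\partial_z .
\]
Each $G_a$ is a MOTS, so the variation \eqref{var} vanishes for $(Z,\dot t)$. By Lemma \ref{limit}, $\langle Z,\nu\rangle=\dot t\psi$. Letting $x\to0$ on each sheet gives
\[
\dot t\,\psi(p^\pm)=\mp\dot q_z-1 .
\]
Adding these two equations, we get $\dot t=-2/v$. This value does not depend on the subsequence, and all the claims follow.
\end{proof}

Put $t(0)=0$. By \eqref{size} and Proposition \ref{coefficient}, $t(a)$ is continuous and strictly decreasing near $0$, and its inverse is smooth away from $0$. We define $S_{t(a)}=G_a$. Integration gives
\begin{equation}\label{law}
vt=-(2+o(1))\,a\ell,\qquad |\xi(a)|\le C\eps\ell\le C|t| .
\end{equation}
The first relation implies $\log(1/|t|)=(1+o(1))\ell$, and hence \eqref{rate}. Together with \eqref{curv} and the convergence of $G_a$, this proves parts (1) and (3) of Theorem \ref{thm2}.

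\section{Uniqueness}\label{unique}

Let $S_j$ be as in Theorem \ref{thm1}. Until Section \ref{identify} we assume neither nondegeneracy nor tangency. We pass to subsequences freely. By elliptic regularity, the graphical parts of $S_j$ converge smoothly to $\Sigma_0$ away from $p^\pm$. For small fixed $\delta$, let $\Omega_j(\delta)\subset S_j$ be the annulus left after removing the graph over $\Sigma\setminus\overline D_\delta$.

\subsection{The Blowup Limit}

\begin{lemma}\label{bubble}
We have $\max_{S_j}|A|\to\infty$. Dilated by $\max|A|/\sqrt2$ about a maximum point, the surfaces $S_j$ converge smoothly, as pointed immersions, to a catenoid of waist radius one. Moreover
\begin{equation}\label{total}
\int_{\Omega_j(\delta)}|A|^2=8\pi+O(\delta^2)+o(1)\quad\text{as }j\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
The mean curvature $H=-\tr_{S_j}k$ is uniformly bounded. The boundary of $\Omega_j(\delta)$ converges to two geodesic circles of radius $\delta$. The divergence theorem for the gradient of $\frac12\operatorname{dist}(p,\cdot)^2$ gives
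\begin{equation}\label{area}
|\Omega_j(\delta)|\le2\pi\delta^2(1+C\delta)+o(1).
\end{equation}
By the Gauss--Bonnet theorem, the total Gauss curvature of $\Omega_j(\delta)$ is $-4\pi+O(\delta^2)+o(1)$. The Gauss equation now gives \eqref{total}.

Since $\delta$ is arbitrary, \eqref{total} and \eqref{area} force $\max|A|\to\infty$, and the maximum is attained in the small annulus of Definition A. The dilated surfaces have bounded curvature. By elliptic estimates they converge to a complete, connected, two-sided, nonflat minimal immersion in $\R^3$ with $\int|A|^2\le8\pi$. Such an immersion is a catenoid or Enneper's surface \cite[Theorems 9.2 and 9.4]{Osserman}.

By \eqref{area} and the monotonicity formula, the limit has area at most $2\pi R^2$ in balls of radius $R$ about the base point. Enneper's surface has area growth $3\pi R^2$, so it is excluded.
\end{proof}

Choose the coordinates of Section \ref{neck} so that the axis of this catenoid is vertical.

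\begin{lemma}\label{modulate}
There are $\xi_j=(t_j,q_j,\tau_j)\to0$ and nonzero $a_j\to0$ with the following property. For every $T$ and all large $j$, a piece of $\tilde S_j=\Psi_{\xi_j}^{-1}(S_j)$ is parametrized over $Z_T$ by $X_{a_j}+w_jN_{a_j}$, with normal on the side of $N_{a_j}$. The functions $w_j$ are centered, and $w_j/|a_j|\to0$ smoothly on each $Z_T$.
\end{lemma}

\begin{proof}
Let $\eps_j^0=\sqrt2/\max|A|$. There are points $q_j^0\to0$ and a sign $\sigma$ such that $(S_j-q_j^0)/\eps_j^0$ converges, together with its normal, to $(X_\sigma,N_\sigma)$. For $(\hat q,\tau,\hat a)$ near $0\in\R^6$ put
\[
\xi=(t_j,\,q_j^0+\eps_j^0\hat q,\,\tau),\qquad a=\sigma\eps_j^0(1+\hat a).
\]
Write the corresponding piece of $\Psi_\xi^{-1}(S_j)$ as $X_a+wN_a$ over $Z_2$. The integrals \eqref{center} for $w/\eps_j^0$ define a map to $\R^6$.

These maps converge in $C^1$ to the analogous map for the exact catenoid, which vanishes at $0$. For the exact catenoid, the derivatives of $w$ in the six parameters are, up to sign, the real and imaginary parts of
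\[
\tanh s,\quad 1-s\tanh s,\quad e^{i\varphi}\sech s,\quad e^{i\varphi}(\sinh s+s\sech s).
\]
These six Jacobi fields have linearly independent Cauchy data at $s=0$. So the limit map has invertible differential. By the inverse function theorem, the $j$-th map has a zero which tends to $0$. This zero defines $\xi_j$ and $a_j$.
\end{proof}

From now on fix a small $\delta$.

\begin{lemma}\label{flat}
Let $m_j\in\Omega_j(\delta)$ have position $y_j$ in $\tilde S_j$. Suppose that $|y_j|\to0$ and $|y_j|/|a_j|\to\infty$. Then $|y_j|^{n+1}|\nabla^nA|(m_j)\to0$ for every $n\geq0$.
\end{lemma}

\begin{proof}
Let $\Omega_j'$ be the part of $\Omega_j(\delta)$ with $|y-y_j|\le|y_j|/2$. Fix any $\delta'$ and $T$. For large $j$, the set $\Omega'_j$ lies in $\Omega_j(\delta')$ and misses the graph over $Z_T$. The catenoid has $\int|A|^2=8\pi$, so \eqref{total} gives $\int_{\Omega_j'}|A|^2\to0$.

We now use the point selection argument of \cite{CS}. Suppose that the maximum of $(|y_j|/2-|y-y_j|)|A|$ on $\Omega_j'$ stays above a positive constant along a subsequence. Dilate by $|A|$ at the maximum point. The new surface has $|A|=1$ at that point and $|A|\le2$ on a ball of fixed radius. Schauder estimates then bound $\nabla A$ on a smaller ball. This gives a positive lower bound for $\int_{\Omega'_j}|A|^2$, a contradiction.

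So the maximum tends to zero. This proves the case $n=0$. Schauder estimates and interpolation give the other cases.
\end{proof}

\subsection{Extension to a Fixed Scale}

\begin{proposition}\label{extend}
There is $R_0>0$ such that, for large $j$, the parametrization in Lemma \ref{modulate} extends to a local diffeomorphism from $\{r\le R_0\}$ into $\Omega_j(\delta)$. It has the form $X_{a_j}+w_jN_{a_j}$, with $\|w_j\|_{2,1}\le\beta$ and $\|w_j\|_{2,3/2}\le C$.
\end{proposition}

\begin{proof}
Let $T_j$ be the supremum of those $T$ with $r(T)\le\delta/4$ for which such an extension to $Z_T$ exists with $\|w_j\|_{2,1}\le\beta$. Put $R_j=r(T_j)$. By Lemma \ref{modulate}, $T_j\to\infty$. On the graph we have $r/2\le|y|\le2r$, so it stays away from $\partial\Omega_j(\delta)$.

The bound on $w_j$ extends the graph to the closed cylinder $Z_{T_j}$. There $\tilde S_j$ is transverse to $N_{a_j}$, so $w_j$ extends smoothly a little further. Hence either $R_j=\delta/4$, or $\|w_j\|_{2,1}=\beta$ on $Z_{T_j}$.

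Suppose that $R_j\to0$ along a subsequence, and dilate by $1/R_j$. On each half of the cylinder, $X_{a_j}/R_j$ converges to the punctured horizontal unit disc, and $N_{a_j}\to\mp\partial_z$. The functions $w_j/R_j$ converge in $C^2_{loc}$ to a function $w_\infty$ on $0<|x|\le1$ with $|w_\infty|\le\beta|x|$.

By Lemma \ref{flat}, the convergence is smooth up to $|x|=1$ and the graph of $w_\infty$ is planar. So $w_\infty$ is linear in $x$, and $Pw_\infty=0$. Thus $[w_j]_{T_j}=o(R_j)$. Corollary \ref{apriori} gives
\[
\beta=\|w_j\|_{2,1}\le R_j^{1/2}\|w_j\|_{2,3/2}\le CR_j+o(1),
\]
which is impossible.

Therefore we can choose $0<R_0<\liminf R_j$. The last estimate follows from Corollary \ref{apriori} on $\{r\le R_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
On the half $\pm s>0$, the functions $w_j$ converge in $C^2_{loc}$ to a function $w^\pm$ on $0<|x|<R_0$, with $|w^\pm|+|x||\partial_xw^\pm|\le C|x|^{3/2}$. The corresponding half of the neck converges to the graph $z=\mp w^\pm(x)$. The normal of this graph tends to $\mp\partial_z$ as $x\to0$.

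For fixed $R>0$ and large $j$, the part $R\le r\le R_0$ of each half misses the small annulus of Definition A. Being connected, it lies in the graphical part of $S_j$ over one of the two discs of $D_\delta$. So each limit graph is, with its normal, a punctured neighborhood in $\Sigma_0$ of one of the points $p^\pm$. The two limits of the normal are opposite. Hence the two points are different and $\nu(p^+)=-\nu(p^-)$.
\end{proof}

\subsection{Identification with the Constructed Surfaces}\label{identify}
We now prove Theorem \ref{thm2}(2). If no $\delta_0$ works, there is a sequence $S_j$ of counterexamples with $t_j,\delta_j\to0$.

The preceding proof shows that the axis of the catenoid is normal to the common tangent plane. So we may use the coordinates of Section \ref{construction} in Lemma \ref{modulate}. Then $w^\pm=\mp U^\pm(0,\cdot)$. We may also assume $R_0\le\rho$.

On $\{r\le R_0\}$ put $u_j=w_j-w_{a_j}$. This function is centered. On $\{r\ge R_0/2\}$, the map $F_{a_j}$ converges smoothly to $F_0$, and the graphical part of $\tilde S_j$ converges smoothly to $\Sigma_0$. By the implicit function theorem, this part is $F_{a_j}(u_j)$ for a unique small function $u_j$, which tends to zero smoothly. By uniqueness, the two definitions of $u_j$ agree on the overlap.

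We obtain a local diffeomorphism from $\Sigma^{a_j}$ to $\tilde S_j$. Both surfaces are closed, so it is a covering. It has degree one over every component, as one sees in the graphical part far from $p^\pm$. Hence $S_j=\Psi_{\xi_j}\circ F_{a_j}(u_j)$.

The same argument with a smaller radius shows that $u_j\to0$ smoothly on compact subsets of $\Sigma\setminus\{p^\pm\}$. For fixed $R=r(T)\le R_0$ we therefore have $[w_j]_T\le CR^2+o(1)$. On $\{r\le R\}$, Corollary \ref{apriori} gives
\[
\|u_j\|_{2,3/2}\le\|w_j\|_{2,3/2}+\|w_{a_j}\|_{2,3/2}\le CR^{1/2}+o(1),
\]
with $C$ independent of $R$. Since $R$ is arbitrary, $\|(\xi_j,u_j)\|\to0$.

By Proposition \ref{exist}, $(\xi_j,u_j)=(\xi(a_j),u(a_j))$ for large $j$. Thus $t_j=t(a_j)\ne0$ and $S_j=S_{t_j}$. This contradiction completes the proof of Theorem \ref{thm2}.

\section{Application to Black Hole Mergers}\label{application}

\subsection{Self-intersections}
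We prove Theorem \ref{thm3}(1). By \eqref{law}, $a>0$ when $t<0$ and $a<0$ when $t>0$. Fix a small $R$. Since $G_a\to\iota_0$, for small $a$ both preimages of any double point lie in $\{r\le R/2\}$.

Consider $Y=X_a+wN_a$, where $w=w_a+u(a)$. Its horizontal component is $\bar re$, with $\bar r=r+\kappa w=r+O_2(\eps r)$. So the two preimages have the same $\varphi$, and their values of $r$ have ratio $1+O(\eps)$. Each region $\pm s\ge1$ is a graph $z=z^\pm(\bar r,\varphi)$. On any fixed $Z_T$, the map $Y/\eps$ is $C^1$ close to the catenoid and hence injective.

Thus, for any fixed $\Lambda$ and small $a$, the double points are exactly the zeros of $d=z^+-z^-$ in $\Lambda\eps\le\bar r\le R$. We have $z^\pm=as-\vartheta w$. Replacing $r$ by $\bar r$ changes $as$ by $O(\eps^2)$. So \eqref{gap} and \eqref{size} give
\begin{equation}\label{height}
d=2a\arccosh\frac{\bar r}\eps+\frac12h(e,e)\bar r^2+O\big(\bar r^3+\eps^{1/2}\bar r^{3/2}\big).
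\end{equation}
The error satisfies the same bound after applying $\bar r\partial_{\bar r}$. Choose $R$ small and $\Lambda$ large, so that the error is at most $\frac14h(e,e)\bar r^2$.

If $a>0$, then $d>0$, and $S_t$ is embedded.

If $a<0$ is small, then $d<0$ at $\bar r=\Lambda\eps$ and $d>0$ at $\bar r=R$. At a zero of $d$, the quantity $\bar r^2$ is comparable to $\eps\arccosh(\bar r/\eps)$. Hence $C^{-1}\eps\le\bar r^2\le C\eps\ell$, and so $\arccosh(\bar r/\eps)=(\frac12+o(1))\ell$. By \eqref{height} and \eqref{law}, at such a zero
\[
h(e,e)\bar r^2=(2+o(1))\eps\ell=(1+o(1))vt,\qquad \bar r\,\partial_{\bar r}d=(2+o(1))\eps\ell>0 .
\]
So each ray contains exactly one zero, and the intersection is transversal. The map $\Psi_\xi$ moves points by $O(t)=o(\sqrt t)$. This proves the claim.

\begin{remark}
By \eqref{gap}, the two sheets of $\Sigma_t$ meet along $h(x,x)=(2+o(1))vt$. The double curve of $S_t$ is therefore asymptotically smaller by the factor $1/\sqrt2$, independently of the data.
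\end{remark}

\subsection{Area, Curvature and Principal Eigenvalue}
Let $Z_t=\cD G_a/t'(a)$. The first variation formula gives
\[
\frac d{dt}|S_t|=\int_{S_t}\Big(H\langle Z_t,\nu\rangle+\frac12\tr_{S_t}\partial_tg_t\Big).
\]
The integrand is uniformly bounded, by Proposition \ref{coefficient} and the equation $H=-\tr_{S_t}k$. Away from $p^\pm$ it converges to the corresponding integrand for $\Sigma_t$ at $t=0$. By \eqref{curv}, the region $\{r\le R\}$ has area $O(R^2)$. Hence $|S_t|\to|\Sigma_0|$, and its derivative converges to that of $|\Sigma_t|$ at $0$. This proves Theorem \ref{thm3}(2).

By \eqref{curv} and the Gauss equation, the curvature measure on the neck is $(-\sech^2s+O(r))\,ds\,d\varphi$. The first term concentrates at $p$ with mass $-4\pi$. The second has mass $O(R)$ on $\{r\le R\}$. This proves the first claim of part (3).

Now write \eqref{stab} as $L=-\Delta+2\langle B,\nabla\cdot\rangle+c_0$, where $B=O(1)$ and $c_0=-|A|^2+O(1)$. Let $\phi>0$ be the principal eigenfunction with maximum $1$. As in \cite{GS}, multiply the eigenvalue equation by $\zeta^2/\phi$ and complete the square. This gives
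\[
\lambda(S_t)\int\zeta^2\le\int\big(|\nabla\zeta+B\zeta|^2+c_0\zeta^2\big)
\]
for every test function $\zeta$. Hence $\limsup\eps^2\lambda(S_t)\le\lambda_*$. The catenoid has logarithmic cutoff functions $\zeta_n\nearrow1$ with $\int|\nabla\zeta_n|^2\to0$, so $\lambda_*<0$.

At a maximum point of $\phi$ we have $\lambda(S_t)\ge c_0$. By \eqref{curv}, $\eps^2\lambda(S_t)$ is bounded below, and the maximum point stays in a fixed $Z_T$. So along subsequences $\eps^2\lambda(S_t)\to\lambda_\infty$, and $\phi$ converges on the catenoid to a solution $0<\phi_\infty\le1$ of $(-\Delta-|A|^2)\phi_\infty=\lambda_\infty\phi_\infty$. Testing the definition of $\lambda_*$ with $\zeta_n\phi_\infty$ gives
\[
(\lambda_*-\lambda_\infty)\int\zeta_n^2\phi_\infty^2\le\int\phi_\infty^2|\nabla\zeta_n|^2\to0 .
\]
Thus $\lambda_\infty=\lambda_*$, and Theorem \ref{thm3} is proved.

\subsection{Strictly Stable Horizons}
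We prove Corollary \ref{cor}. At $t=0$ the two regions have disjoint interiors. So the normals at $p$ are opposite and $h\ge0$. Since $\det h\ne0$, the form $h$ is positive definite. It remains to show that $v>0$.

Since the normals are opposite, $v$ does not depend on the shift. We may therefore take $\partial_t=\alpha n$, where $n$ is the future unit normal and $\alpha>0$ is the lapse. The normal velocity of $\Sigma_t$ in spacetime is $\alpha l+(\psi-\alpha)\nu$, where $l=n+\nu$. By the Raychaudhuri equation and the null energy condition,
\[
L_{\Sigma_0}(\psi-\alpha)=\alpha\big(|A+k|_{T\Sigma}|^2+\mathrm{Ric}^{(4)}(l,l)\big)\ge0 .
\]
A strictly stable operator satisfies the maximum principle \cite{AMS}, as one sees on dividing by its principal eigenfunction. So $\psi\ge\alpha$, and $v\ge2\alpha(p)>0$.

\subsection{Schwarzschild Case}
The hypotheses are satisfied by explicit vacuum data. Let $(\mathsf T,z)$ be Kruskal coordinates on the Schwarzschild spacetime of mass $m$, so that the horizons are $z=\pm\mathsf T$. Let $f$ be a smooth function on $S^2$ with small $C^3$ norm. Suppose that its maximum is $0$ and is attained at a single nondegenerate critical point.

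Near the bifurcation sphere, consider the spacelike slices $\mathsf T=t+f$ and the surfaces
\[
\Sigma_t^\pm=\{z=\mp(t+f)\},
\]
with normals on the side of $\mp\partial_z$. They are sections of the two horizons, and $n+\nu$ is tangent to the generators. So they are MOTS. When $f=0$ and $t=0$, their stability operator is $-\Delta+(4m^2)^{-1}$. Hence they are strictly stable for small $f$ and $t$.

Their separation in $z$ is $-2(t+f)$. So they first touch at $t=0$, at the maximum point of $f$, and $h$ is a positive multiple of $-\nabla^2f$ there. Corollary \ref{cor} applies. The function $f$ need not have any symmetry.

\subsection{Conclusion}
At a generic first contact of two horizons, a unique family of connected sums passes through their union. It pinches exactly at the touching time, where it changes from embedded to self-intersecting. To leading order its neck radius depends only on the closing speed, and its area agrees to first order with the total area of the two horizons.

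\end{document}
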